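\documentclass[reqno,oneside]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\aaa}{\mathsf{a}}
\newcommand{\hl}{\mathsf{hl}}
\newcommand{\ct}{\mathsf{ct}}

\title{A power sum approach to generating functions for plethysm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guti\'errez, Orellana, Saliola, Schilling and Zabrocki proved that generating functions of plethysm coefficients indexed by partitions of bounded length are rational. For the series $A_\mu(z,q)$ of $\SL_2$-plethysm coefficients they found an explicit denominator and a reciprocity law. We give short proofs of these theorems. Expanding $s_\mu$ in power sums expresses $A_\mu(z,q)$ through multisections of rational functions in one variable, and both the denominator and the reciprocity can be read from this expression. Our denominator is smaller than theirs. The method also proves their hook length conjecture for $|\mu|\geqslant 3$, which is exactly the range in which it is true.
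\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Composing polynomial representations of general linear groups induces an operation on their characters, Littlewood's \emph{plethysm}~\cite{Littlewood}. On Schur functions it is described by nonnegative integers $\aaa_{\mu[\nu]}^\lambda$, where
\[
s_\mu[s_\nu]=\sum_\lambda \aaa_{\mu[\nu]}^\lambda\, s_\lambda .
\]
No combinatorial rule for these \emph{plethysm coefficients} is known in general, but their generating functions are more tractable. Mulmuley~\cite{Mulmuley} showed that $\sum_r \aaa_{r\mu[\nu]}^{r\lambda}t^r$ is rational. Guti\'errez, Orellana, Saliola, Schilling and Zabrocki~\cite{GOSSZ} extended this to the series
\begin{equation}\label{eq:AB}
\mathbb{A}_\mu=\sum_{\substack{\ell(\lambda)\leqslant n\\ \ell(\nu)\leqslant m}}\aaa_{\mu[\nu]}^\lambda\,x^\lambda y^\nu
\qquad\text{and}\qquad
\mathbb{B}_\mu=\sum_{\substack{\ell(\lambda)\leqslant n\\ \ell(\nu)\leqslant m}}\aaa_{\nu[\mu]}^\lambda\,x^\lambda y^\nu
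\end{equation}
in the variables $x_1,\ldots,x_n,y_1,\ldots,y_m$.

Their sharpest results concern $\mathbb{A}_\mu$ for $n=2$ and $m=1$. With $[k]_q=(q^k-q^{-k})/(q-q^{-1})$, define the \emph{$\SL_2$-plethysm coefficients} and their generating function by
\begin{equation}\label{eq:defA}
s_\mu[s_h](q,q^{-1})=\sum_{k\geqslant1}a_{\mu[h]}^{[k]}\,[k]_q,
\qquad
A_\mu(z,q)=\sum_{h\geqslant0}\sum_{k\geqslant1}a_{\mu[h]}^{[k]}\,q^kz^h .
\end{equation}
Let $\mu$ be a partition of $w\geqslant1$. Throughout, we write
\[
J=\{w,w-2,w-4,\ldots\}\cap\ZZ_{>0},
\qquad
e=\begin{cases}1&\text{if $w$ is even,}\\ 2&\text{if $w$ is odd.}\end{cases}
\]
The main theorem of~\cite{GOSSZ}, proved there in Section~4.2, says that $d_w(z,q)A_\mu(z,q)\in\ZZ[z,q]$, where
\begin{equation}\label{eq:dw}
d_w(z,q)=(1-z)^{2-e}\prod_{i=1}^w(1-z^{ei})\prod_{j\in J}(1-q^jz).
\end{equation}
That proof first writes $\sum_h s_\mu[s_h](q,q^{-1})z^h$ as a quantum Ehrhart series, which is evaluated using descents of standard tableaux. It then builds a partial fraction decomposition from a chain of ideal membership statements, separately for even and odd $w$. Finally it applies MacMahon's operator to each type of term.

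We replace these steps by the power sum expansion of $s_\mu$ and a geometric series, which give a closed formula for $A_\mu(z,q)$ (Proposition~\ref{prop:formula}). No result of~\cite{GOSSZ} is used. We prove the following.
\begin{enumerate}
\item The main theorem of~\cite{GOSSZ} holds, even after $d_w(z,q)$ is divided by $(1-z)^2$ for even $w$ and by $1-z^2$ for odd $w$ (see Theorem~\ref{thm:main}).

\item The hook length denominator conjectured in~\cite[\S4.1]{GOSSZ} is correct for $w\geqslant3$ (see Theorem~\ref{thm:hook}).

\item For $w\geqslant2$ we have $A_\mu(z^{-1},q^{-1})=(-1)^wz^2A_{\mu'}(z,q)$, where $\mu'$ is the conjugate partition (see Theorem~\ref{thm:reciprocity}). This is the reciprocity theorem of~\cite[\S5.3]{GOSSZ}, whose proof there is due to Xin.

\item The series $\mathbb{A}_\mu$ and $\mathbb{B}_\mu$ are rational, with products of binomials as denominators (see Theorem~\ref{thm:GLn}). The proof in~\cite[\S6]{GOSSZ} rests on the theory of MacMahon's operator in~\cite{Xin}. Ours is a direct induction.
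\end{enumerate}

The closest earlier work comes from invariant theory. For $\mu=(w)$, the series $q^{-1}A_\mu(z,q)$ enumerates the covariants of a binary form of degree $w$. Springer~\cite{Springer} computed the series of invariants by partial fractions followed by multisection, and Bedratyuk~\cite[\S4]{Bedratyuk} did the same for the bivariate series of covariants. The case $\mu=(w)$, $\epsilon=1$ of Proposition~\ref{prop:formula} is Bedratyuk's formula, and the way we clear the denominator of a multisection also appears in his paper. Kahle and Micha{\l}ek~\cite{KM} used power sums to write $\aaa_{\mu[(h)]}^\lambda$ as a signed count of lattice points, and Section~\ref{sec:GLn} follows their idea. Our contribution is to use power sums in place of partial fractions, so that Springer's method applies to every $\mu$, and to draw the four consequences above.

Section~\ref{sec:formula} derives the formula for $A_\mu(z,q)$. The proof of the main theorem is completed in Section~\ref{ss:main}, and Section~\ref{ss:hook} refines it to hook lengths. Reciprocity is the subject of Section~\ref{sec:reciprocity}. Section~\ref{sec:GLn}, which is independent of the others, treats the series~\eqref{eq:AB}.

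\section{A formula for $A_\mu(z,q)$}\label{sec:formula}

In this section, we reduce $A_\mu(z,q)$ to rational functions of one variable. Since $A_{(1)}(z,q)=q/(1-qz)$, we assume that $w\geqslant2$.

\subsection{Preliminaries}

Our notation for symmetric functions is that of~\cite[Ch.~7]{EC2}, and $\NN=\{0,1,2,\ldots\}$. We need the expansion~\cite[Cor.~7.17.5]{EC2}
\begin{equation}\label{eq:frobenius}
s_\mu=\sum_{\rho\vdash w}\frac{\chi^\mu(\rho)}{z_\rho}\,p_{\rho_1}p_{\rho_2}\cdots p_{\rho_{\ell(\rho)}},
\end{equation}
where $\chi^\mu$ is the irreducible character of $S_w$ indexed by $\mu$, and $z_\rho$ is the order of the centralizer of a permutation of cycle type $\rho$.

The plethysm $s_\mu[s_h](x,x^{-1})$ is the value of $s_\mu$ at $x^h,x^{h-2},\ldots,x^{-h}$. At these arguments each power sum is a geometric progression:
\begin{equation}\label{eq:geometric}
p_i(x^h,x^{h-2},\ldots,x^{-h})=\frac{t^i-t^{-i}}{x^{-i}-x^{i}}
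\qquad\text{for } t=x^{-(h+1)} .
\end{equation}

\subsection{Multisection}

Now let $t$ be an indeterminate, and define rational functions $R_j(x)$, for $j=w,w-2,\ldots,-w$, by
\begin{equation}\label{eq:R}
\sum_jR_j(x)\,t^j=(x^{-1}-x)\sum_{\rho\vdash w}\frac{\chi^\mu(\rho)}{z_\rho}\prod_{i=1}^{\ell(\rho)}\frac{t^{\rho_i}-t^{-\rho_i}}{x^{-\rho_i}-x^{\rho_i}} .
\end{equation}
Each $R_j(x)$ is a $\QQ$-linear combination of the functions
\begin{equation}\label{eq:blocks}
\frac{x^{w-1}(1-x^2)}{\prod_i(1-x^{2\rho_i})},\qquad\rho\vdash w .
\end{equation}
Hence $R_j(x)=\sum_{n\in\ZZ}r_j(n)x^n$, where $r_j(n)=0$ for all $n\leqslant0$. For $j\in J$ and $k\in\ZZ$, define the \emph{multisection}
\[
\phi_{j,k}(z)=\sum_{m\in\ZZ}r_j(jm-k)\,z^m .
\]
In other words, $\phi_{j,k}(x^j)$ is the sum of the terms of $x^kR_j(x)$ whose exponent is divisible by $j$. Shifting $m$ gives
\begin{equation}\label{eq:shift}
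\phi_{j,k+j}(z)=z\,\phi_{j,k}(z).
\end{equation}

\begin{proposition}\label{prop:formula}
Let $\mu\vdash w\geqslant2$. For both $\epsilon=0$ and $\epsilon=1$,
\begin{equation}\label{eq:formula}
z\,A_\mu(z,q)=\sum_{j\in J}\frac{1}{1-q^jz}\sum_{k=\epsilon}^{\epsilon+j-1}q^k\phi_{j,k}(z).
\end{equation}
\end{proposition}

\begin{proof}
Set $t=x^{-(h+1)}$ in~\eqref{eq:R}. By~\eqref{eq:frobenius}, \eqref{eq:geometric} and~\eqref{eq:defA},
\[
\sum_jR_j(x)\,x^{-j(h+1)}=\sum_{k\geqslant1}a_{\mu[h]}^{[k]}\,(x^{-k}-x^k).
\]
Put $a_{\mu[h]}^{[0]}=0$, and compare coefficients of $x^{-k}$ for $k\geqslant0$. Since $r_j(n)=0$ for $n\leqslant0$, the terms with $j\leqslant0$ contribute nothing, and
\[
a_{\mu[h]}^{[k]}=\sum_{j\in J}r_j\big(j(h+1)-k\big).
\]
For the same reason $\phi_{j,k}(z)$ has only positive powers of $z$. Multiplying by $z^{h+1}$ and summing over $h\geqslant0$ therefore shows that the coefficient of $q^k$ in $zA_\mu(z,q)$ is $\sum_{j\in J}\phi_{j,k}(z)$. This coefficient is zero for $k=0$, so
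\[
zA_\mu(z,q)=\sum_{j\in J}\sum_{k\geqslant\epsilon}q^k\phi_{j,k}(z)
\]
for either value of $\epsilon$. By~\eqref{eq:shift}, increasing $k$ by $j$ multiplies the summand by $q^jz$. Summing this geometric series gives~\eqref{eq:formula}.
\end{proof}

\begin{example}
For $\mu=(2,1)$ we have $s_\mu=(p_1^3-p_3)/3$, and
\[
R_3(x)=\frac{x^4+x^6+x^8}{(1-x^6)^2},\qquad R_1(x)=\frac{-x^2}{(1-x^2)^2}.
\]
Taking $\epsilon=0$ in~\eqref{eq:formula} gives
\begin{align*}
zA_{(2,1)}(z,q)&=\frac{z^2+qz^3+q^2z^2}{(1-z^2)^2(1-q^3z)}-\frac{z^2}{(1-z^2)^2(1-qz)}\\
&=\frac{q^2z^2}{(1-z^2)(1-qz)(1-q^3z)},
\end{align*}
in agreement with~\cite[Table~1]{GOSSZ}.
\end{example}

\section{The denominator of $A_\mu(z,q)$}

In this section, we obtain denominators for $A_\mu(z,q)$ from denominators for the functions $R_j(x)$.

\subsection{The main theorem}\label{ss:main}

\begin{lemma}\label{lem:clear}
Let $w\geqslant2$ and $D\in\ZZ[z]$. If $D(x^j)R_j(x)$ is a polynomial for every $j\in J$, then
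\[
D(z)\prod_{j\in J}(1-q^jz)\cdot A_\mu(z,q)\in\ZZ[z,q].
\]
\end{lemma}

\begin{proof}
Multiplication by $D(x^j)$ preserves exponents modulo $j$. Thus $D(x^j)\phi_{j,k}(x^j)$ consists of some of the terms of $x^kD(x^j)R_j(x)$, and so $D(z)\phi_{j,k}(z)$ has finitely many terms. By~\eqref{eq:formula}, the product in the statement has finitely many terms as well. It is a power series with integer coefficients, so it lies in $\ZZ[z,q]$.
\end{proof}

\begin{theorem}\label{thm:main}
For every partition $\mu$ of $w\geqslant1$,
\[
\prod_{i=2}^w(1-z^{ei})\prod_{j\in J}(1-q^jz)\cdot A_\mu(z,q)\in\ZZ[z,q].
\]
In particular, $d_w(z,q)A_\mu(z,q)\in\ZZ[z,q]$.
\end{theorem}

\begin{proof}
For $w=1$ the product equals $q$, so let $w\geqslant2$. A partition $\rho\vdash w$ has at most $\lfloor w/d\rfloor$ parts divisible by $d$. Comparing multiplicities of primitive $d$th roots of unity, we see that $\prod_i(1-y^{\rho_i})$ divides $\prod_{i=1}^w(1-y^i)$. Taking $y=x^2$ in~\eqref{eq:blocks}, it follows that $R_j(x)\prod_{i=2}^w(1-x^{2i})$ is a polynomial. For $j\in J$ the integer $ej$ is even, so $1-x^{2i}$ divides $1-x^{eji}$. Hence Lemma~\ref{lem:clear} applies with $D(z)=\prod_{i=2}^w(1-z^{ei})$.
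\end{proof}

\subsection{The hook length conjecture}\label{ss:hook}

For a cell $c$ of $\mu$, let $\hl(c)$ be its hook length and $\ct(c)$ its content (column index minus row index). We use Stanley's hook-content formula~\cite[Thm.~7.21.2]{EC2} in its symmetric form:
\begin{equation}\label{eq:hookcontent}
s_\mu[s_h](x,x^{-1})=\prod_{c\in\mu}\frac{[h+1+\ct(c)]_x}{[\hl(c)]_x}
\qquad\text{for } h+1\geqslant\ell(\mu).
\end{equation}
The next statement was conjectured in~\cite[\S4.1]{GOSSZ}.

\begin{theorem}\label{thm:hook}
Let $\mu\vdash w\geqslant3$, and put
\[
d_\mu(z,q)=\prod_{c\in\mu}(1-z^{e\,\hl(c)})\prod_{j\in J}(1-q^jz).
\]
Then $d_\mu(z,q)A_\mu(z,q)/(1-z)^2\in\ZZ[z,q]$.
\end{theorem}

\begin{proof}
By~\eqref{eq:hookcontent}, the identity
\[
\sum_jR_j(x)\,t^j=(x^{-1}-x)\prod_{c\in\mu}\frac{t\,x^{-\ct(c)}-t^{-1}x^{\ct(c)}}{x^{-\hl(c)}-x^{\hl(c)}}
\]
holds at $t=x^{-(h+1)}$ for all large $h$. It is therefore an identity of Laurent polynomials in $t$ over $\QQ(x)$. Choose a cell $c_0$ of hook length $1$. Then $R_j(x)\prod_{c\neq c_0}(1-x^{2\hl(c)})$ is both a Laurent polynomial and a power series, hence a polynomial. Since $ej$ is even, Lemma~\ref{lem:clear} applies with $D(z)=\prod_{c\neq c_0}(1-z^{e\,\hl(c)})$, and
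\[
P(z,q):=D(z)\prod_{j\in J}(1-q^jz)\cdot A_\mu(z,q)\in\ZZ[z,q].
\]
As $d_\mu A_\mu=(1-z^e)P$, it remains to prove that $P(1,q)=0$.

We first bound the coefficients. Since $s_1^w$ is a sum of Schur functions that includes $s_\mu$, and plethysm coefficients are nonnegative, $a_{\mu[h]}^{[k]}$ is at most the coefficient of $[k]_q$ in $[h+1]_q^w$. Recall the Clebsch--Gordan rule
\[
[a]_q[b]_q=[a+b-1]_q+[a+b-3]_q+\cdots+[\,|a-b|+1]_q .
\]
The right side has $\min(a,b)$ terms, and $[u]_q$ occurs in $[a]_q[b]_q$ exactly when $[a]_q$ occurs in $[u]_q[b]_q$. The coefficient of $[k]_q$ in $[h+1]_q^w$ counts the sequences $h+1=n_1,n_2,\ldots,n_w=k$ in which each $[n_{i+1}]_q$ occurs in $[n_i]_q[h+1]_q$. There are at most $h+1$ choices for each of $n_2,\ldots,n_{w-2}$ in turn. There are at most $k$ choices for $n_{w-1}$, because $[n_{w-1}]_q$ occurs in $[k]_q[h+1]_q$. Hence
\[
0\leqslant a_{\mu[h]}^{[k]}\leqslant k\,(h+1)^{w-3}.
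\]
So the coefficient of any fixed power of $q$ in $A_\mu(z,q)$ is $O\big((1-z)^{2-w}\big)$ as $z\to1^-$. But $D(z)$ vanishes to order $w-1$ at $z=1$. Thus the coefficient of each power of $q$ in $P(z,q)$ tends to $0$, and $P(1,q)=0$.
\end{proof}

\begin{remark}
The conjecture is stated in~\cite{GOSSZ} for all $w\geqslant1$, but small $w$ must be excluded. For $\mu=(1)$, $(2)$ and $(1,1)$, the product $d_\mu A_\mu$ equals $q(1-z^2)$, $q(1-z)$ and $qz(1-z)$, respectively.
\end{remark}

\section{Reciprocity}\label{sec:reciprocity}

In this section, we show that inverting $z$ and $q$ exchanges the two versions of~\eqref{eq:formula}. We write $R_j^\mu$ and $\phi^\mu_{j,k}$ to indicate the partition.

\begin{theorem}\label{thm:reciprocity}
For $\mu\vdash w\geqslant2$, we have the identity of rational functions
\[
A_\mu(z^{-1},q^{-1})=(-1)^wz^2A_{\mu'}(z,q).
\]
\end{theorem}

The proof uses one symmetry of the multisections.

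\begin{lemma}\label{lem:flip}
For $j\in J$ and $k\in\ZZ$, the rational functions $\phi_{j,k}$ satisfy
\[
\phi^\mu_{j,k}(z^{-1})=(-1)^{w+1}z^{-1}\phi^{\mu'}_{j,j-k}(z).
\]
\end{lemma}

\begin{proof}
Replacing $x$ by $x^{-1}$ multiplies the term indexed by $\rho$ in~\eqref{eq:R} by $(-1)^{\ell(\rho)+1}$. Since $\chi^{\mu'}(\rho)=(-1)^{w-\ell(\rho)}\chi^\mu(\rho)$, this gives
\[
R^\mu_j(x^{-1})=(-1)^{w+1}R^{\mu'}_j(x).
\]
Averaging over the $j$th roots of unity selects the exponents divisible by $j$, so
\[
\phi^\mu_{j,k}(x^j)=\frac1j\sum_{\zeta^j=1}(\zeta x)^kR^\mu_j(\zeta x).
\]
In this identity of rational functions, replace $x$ by $x^{-1}$ and $\zeta$ by $\zeta^{-1}$. We obtain $\phi^\mu_{j,k}(x^{-j})=(-1)^{w+1}\phi^{\mu'}_{j,-k}(x^j)$, and~\eqref{eq:shift} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reciprocity}]
Apply in turn~\eqref{eq:formula} with $\epsilon=0$, Lemma~\ref{lem:flip}, and~\eqref{eq:formula} with $\epsilon=1$:
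\begin{align*}
z^{-1}A_\mu(z^{-1},q^{-1})
&=\sum_{j\in J}\sum_{k=0}^{j-1}\frac{q^{-k}\phi^\mu_{j,k}(z^{-1})}{1-q^{-j}z^{-1}}\\
&=(-1)^w\sum_{j\in J}\sum_{k=0}^{j-1}\frac{q^{j-k}\phi^{\mu'}_{j,j-k}(z)}{1-q^jz}
=(-1)^wz\,A_{\mu'}(z,q).\qedhere
\end{align*}
\end{proof}

\begin{remark}
The statement in~\cite{GOSSZ} includes $w=1$, although the argument there assumes $w>1$. The identity is false for $w=1$: its two sides are $-z/(1-qz)$ and $-qz^2/(1-qz)$.
\end{remark}

\section{Rationality for $\GL_n$-plethysm coefficients}\label{sec:GLn}

In this section, we reduce the series~\eqref{eq:AB} to counting solutions of linear systems. The following lemma is classical (see~\cite{Stanley82}). We prove it from Dickson's lemma, which says that a subset of $\NN^N$ is finite if no two of its elements are comparable coordinatewise.

\begin{lemma}\label{lem:linear}
Let $S=\{v\in\NN^N\mid Mv=b\}$, where $M$ is an integer matrix and $b$ is an integer vector. Then $\sum_{v\in S}u^v$ is a finite sum of series
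\[
\frac{u^a}{(1-u^{g_1})\cdots(1-u^{g_r})},
\qquad r\geqslant0,\quad a\in\NN^N,\quad g_i\in\NN^N\setminus\{0\}.
\]
\end{lemma}

\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. If $Mg=0$ has no nonzero solution $g\in\NN^N$, then no two elements of $S$ are comparable, and $S$ is finite.

Otherwise fix such a $g$, and let $S'=\{v\in S\mid v\not\geqslant g\}$. Subtracting $g$ as often as possible writes each element of $S$ uniquely as an element of $S'$ plus a nonnegative multiple of $g$. Hence
\[
\sum_{v\in S}u^v=\frac{1}{1-u^g}\sum_{v\in S'}u^v .
\]
Split $S'$ according to the first index $i$ at which $v_i$ is smaller than the $i$th coordinate of $g$, and according to the value of $v_i$. There are finitely many pieces. In each of them one coordinate is fixed and the preceding ones have prescribed lower bounds. Each piece is thus a translate, by a vector in $\NN^N$, of the solution set of a system in $N-1$ unknowns, and the induction hypothesis applies.
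\end{proof}

\begin{theorem}\label{thm:GLn}
Fix a partition $\mu$ and positive integers $n$ and $m$. Each of $\mathbb{A}_\mu$ and $\mathbb{B}_\mu$ is a polynomial divided by a product of factors $1-x^\alpha y^\beta$ with $(\alpha,\beta)\in\NN^{n+m}\setminus\{0\}$.
\end{theorem}

\begin{proof}
We work in the variables $x_1,\ldots,x_n$. Consider products
\begin{equation}\label{eq:product}
f_\nu=s_\nu(X_1)\cdots s_\nu(X_l),
\end{equation}
where $X_1,\ldots,X_l$ are finite lists of monomials that do not depend on $\nu$. The plethysm $s_\nu[s_\mu]$ has this form, with the single list of monomials of $s_\mu$. By~\eqref{eq:frobenius}, $s_\mu[s_\nu]$ is a fixed linear combination of such products, with lists $X_i=(x_1^{\rho_i},\ldots,x_n^{\rho_i})$.

Let $\delta=(n-1,\ldots,1,0)$. By the bialternant formula~\cite[Thm.~7.15.1]{EC2}, the coefficient of $s_\lambda$ in a symmetric polynomial $f$ is $\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)\,f|_{x^{\lambda+\delta-\sigma(\delta)}}$, where $f|_{x^\alpha}$ is the coefficient of $x^\alpha$ in $f$. It is therefore enough to prove the claim for
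\[
G=\sum_{\ell(\lambda)\leqslant n}\ \sum_{\ell(\nu)\leqslant m}\big(f_\nu|_{x^{\lambda+\gamma}}\big)\,x^\lambda y^\nu,
\]
where $f_\nu$ is as in~\eqref{eq:product} and $\gamma\in\ZZ^n$ is fixed.

The coefficient $f_\nu|_{x^{\lambda+\gamma}}$ counts $l$-tuples of semistandard tableaux of shape $\nu$, the $i$th with entries in $\{1,\ldots,|X_i|\}$, whose monomials multiply to $x^{\lambda+\gamma}$. Record a tableau by the numbers $t_{a,b}$ of entries $b$ in row $a$. The arrays of nonnegative integers that arise are exactly those satisfying
\[
\sum_bt_{a,b}=\nu_a\quad(a\leqslant m),
\qquad
\sum_{b'\leqslant b}t_{a+1,b'}\leqslant\sum_{b'<b}t_{a,b'}\quad(a<m,\ \text{all }b).
\]
The condition on the product of the monomials is linear in $\lambda$ and the arrays. So are the conditions that $\lambda$ and $\nu$ be weakly decreasing.

After adding slack variables, we see that $G$ is obtained from a series as in Lemma~\ref{lem:linear} by setting to $1$ all variables except those recording $\lambda$ and $\nu$. Each pair $(\lambda,\nu)$ extends to only finitely many solutions, and the summands in the lemma have nonnegative coefficients. Hence no $u^{g_i}$ becomes $1$ under this substitution, and $G$ has the required form.
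\end{proof}

\end{document}
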